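\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\musupp}{\mu\mathrm{supp}}

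\begin{document}
\title{The range of validity of the non-characteristic deformation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robalo and Schapira stated Kashiwara's non-characteristic deformation lemma for hypercomplete sheaves on a Hausdorff space, with values in a compactly generated stable $\infty$-category. We examine which hypotheses the lemma really needs.

We first show that a condition on the space is missing: the statement fails on the Hilbert cube, already for the unbounded derived category of sheaves.

Next we prove a converse to their constant functor criterion: a dualizable stable $\infty$-category of countable type satisfies the criterion if and only if it is compactly generated. This equivalence breaks down in cardinality $\aleph_1$.

Finally, we prove the deformation lemma without stability, hypercompleteness or compact generation, under one condition on the coefficients and one on the space. For stable coefficients and spaces containing an arc, both conditions are also necessary.
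\end{abstract}

\section{Introduction}
Microlocal sheaf theory rests on the non-characteristic deformation lemma \cite[Prop.~2.7.2]{KS90}. Given a sheaf $F$ and a growing family of open sets $U_s$, it turns a condition on stalks along the moving boundary into the constancy of the sections of $F$ on $U_s$. Its proof uses the ``constant functor criterion'': a functor on $\R$ which is continuous from both sides is constant.

Robalo and Schapira proved the criterion in every compactly generated $\infty$-category \cite[Cor.~3.2]{RS18}. They stated the lemma on any Hausdorff space, for unbounded complexes and for hypercomplete sheaves with compactly generated stable coefficients \cite[Th.~2.3, Th.~4.1]{RS18}. This is the version in current use, see \cite{Zh24} and \cite[Rem.~4.3]{LZ26}. Efimov later observed that the lemma may fail for dualizable coefficients \cite[Rem.~4.25]{Ef24}. Following his suggestion, Zhang \cite{Zh25} defined a micro-support for general coefficients which avoids the lemma, using the $\Omega$-lenses of \cite{GV24}. Here we ask exactly when the lemma itself is true.

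In \S\,\ref{sec:cube} we show that Theorems 2.3 and 4.1 of \cite{RS18} are false as stated (Theorem~\ref{th:counter}). More precisely, every compact metrizable space carrying a non-zero sheaf with zero stalks gives rise to a \emph{hypercomplete} counterexample. The case of manifolds is not affected.

In \S\,\ref{sec:crit} we study the coefficients. We prove that the criterion fails in \emph{every} dualizable category of countable type which is not compactly generated (Theorem~\ref{th:converse}). This is the main construction of the paper. On the other hand, we prove the criterion for a class of categories which contains a non-zero dualizable category without non-zero compact objects.

In \S\,\ref{sec:micro} we prove the deformation lemma for arbitrary sheaves, assuming only that the coefficients satisfy the criterion and that stalks detect equivalences on the moving boundary (Theorem~\ref{th:main}). It applies, for example, to sheaves of spaces and to sheaves of $\infty$-categories on a manifold. We then show that for stable coefficients the two assumptions are necessary (Theorem~\ref{th:iff}). In particular, \emph{on a manifold of positive dimension, the lemma holds for a dualizable category of countable type if and only if this category is compactly generated.} We end with the consequences for the micro-support.

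\begin{remark}
The sheaf with zero stalks used in \S\,\ref{sec:cube} is a form of Lurie's example in \cite[\S\,6.5.4]{Lu09}, where the failure of proper base change for hypercomplete sheaves is also explained. In \S\,\ref{sec:crit} we use Krause's ideal of a smashing localization \cite{Kr00}. Its relation with the Jacobson radical goes back to Wodzicki and Keller \cite{Ke94}, and our completion process is modelled on the spherical completion of a valued field. The proof of Theorem~\ref{th:main} follows the plan of \cite{KS90,RS18}.
\end{remark}

\section{Sheaves on the Hilbert cube}\label{sec:cube}

\subsection{On $\infty$-sheaves}
This subsection fixes notation. We write $\cS$ and $\Sp$ for the $\infty$-categories of spaces and of spectra. A \emph{coefficient category} is a presentable $\infty$-category $\cD$ in which filtered colimits commute with finite limits. All presentable stable $\infty$-categories and all compactly generated $\infty$-categories are of this kind.

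Let $M$ be a Hausdorff space and let $\Sh(M;\cD)$ be the $\infty$-category of $\cD$-valued sheaves on $M$. We do not impose hyperdescent. The support of $F$ is the complement of the largest open set on which $F$ is the terminal sheaf. For $U$ open and $K$ compact we set
\[
(\Gamma_UF)(V)=F(U\cap V),\qquad F[K]=\colim_{V\supset K}F(V),\qquad F_x=F[\{x\}].
\]
A sheaf $F$ is \emph{hypercomplete} if the sheaves of spaces $\Map(P,F)$, $P\in\cD$, are. This property is preserved by limits and direct images. We use three standard facts.

\smallskip\noindent
(1) If $Z$ is locally compact Hausdorff, $F\mapsto F[\,\cdot\,]$ identifies $\Sh(Z;\cD)$ with the contravariant functors on compact subsets such that $F[\emptyset]$ is terminal and
\begin{equation}\label{eq:K}
F[K\cup L]\isoto F[K]\times_{F[K\cap L]}F[L],\qquad \colim_{K'}F[K']\isoto F[K],
\end{equation}
where $K'$ ranges over the compact neighborhoods of $K$. One has $F(U)\simeq\lim_{K\subset U}F[K]$. See \cite[7.3.4.9]{Lu09}. It follows that $F\mapsto F[K]$ commutes with all colimits when $\cD$ is stable.

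\smallskip\noindent
(2) On a compact Hausdorff space of finite covering dimension, every sheaf of spaces is hypercomplete, and stalks detect equivalences of such sheaves \cite[7.2.3.6, 7.2.1.12]{Lu09}.

\smallskip\noindent
(3) Let $\cD$ be stable, $Z$ compact Hausdorff, $p\colon Z\times[0,1]\to Z$ the projection and $G\in\Sh(Z;\cD)$. By homotopy invariance (\cite[\S\,A.2]{Lu17}, \cite{HPT23}), $G[K]\isoto(p^*G)[K\times[a,b]]$. Hence, for $V$ open in $Z$ and $T$ a non-empty interval open in $[0,1]$,
\begin{equation}\label{eq:htp}
G(V)\isoto (p^*G)(V\times T).
\end{equation}

\begin{lemma}\label{le:restr}
Let $Z$ be a compact subset of a Hausdorff space $M$ and let $F\in\Sh(M;\cD)$. The functor $K\mapsto F[K]$, $K\subset Z$, defines a sheaf on $Z$, with stalks $F_x$ and global sections $F[Z]$.
\end{lemma}
\begin{proof}
We check \eqref{eq:K}. Let $V,W$ range over the open neighborhoods in $M$ of $K,L$. The sets $V\cup W$ are cofinal among the neighborhoods of $K\cup L$. The sets $V\cap W$ are cofinal among those of $K\cap L$, because for $O\supset K\cap L$ open the compact sets $K\setminus O$ and $L\setminus O$ have disjoint neighborhoods. The first condition thus follows from the Mayer--Vietoris squares of $F$ by a filtered colimit. The second holds because every open set containing $K$ contains a compact neighborhood of $K$ in $Z$.
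\end{proof}

\begin{definition}
A compact Hausdorff space $Z$ \emph{has enough points over $\cD$} if every morphism of $\Sh(Z;\cD)$ which induces equivalences on all stalks is an equivalence.
\end{definition}

If $\cD$ is compactly generated, this holds whenever $Z$ has finite covering dimension: apply $\Map(P,\cdot)$, with $P$ compact, to \eqref{eq:K} and use (2).

\begin{definition}\label{def:nc}
Let $F\in\Sh(M;\cD)$. A family $\{U_s\}_{s\in\R}$ of open subsets of $M$ is \emph{non-characteristic} for $F$ if, with $Z_s=\bigcap_{t>s}\overline{U_t\setminus U_s}$,
\begin{itemize}
\item[(a)] $U_t=\bigcup_{s<t}U_s$ for all $t$,
\item[(b)] $\overline{U_t\setminus U_s}\cap\supp F$ is compact for all $s\leq t$,
\item[(c)] $F_x\to(\Gamma_{U_t}F)_x$ is an equivalence for all $s\leq t$ and all $x\in Z_s$.
\end{itemize}
The compact sets $Z_s\cap\supp F$ are called the \emph{fronts}. We say that \emph{the deformation lemma holds for $(M,\cD)$} if, for every $F$, every such family and every $t$, the restriction $F(\bigcup_sU_s)\to F(U_t)$ is an equivalence.
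\end{definition}

For stable $\cD$, conditions (a)--(c) are those of \cite[Th.~4.1]{RS18}.

\subsection{A hypercomplete counterexample}
Let $Q=\prod_{n\geq1}[0,1]$ be the Hilbert cube. Set
\[
M=Q\times[0,1],\qquad U_s=\{(z,t)\in M;\ t<s\}.
\]

\begin{theorem}\label{th:counter}
Let $\cD\neq0$ be a presentable stable $\infty$-category.
\begin{itemize}
\item[\rm(i)] $Q$ does not have enough points over $\cD$.
\item[\rm(ii)] Let $Z\subset Q$ be any closed subset which does not have enough points over $\cD$. There is a hypercomplete sheaf $F$ on $M$ for which $\{U_s\}$ is non-characteristic, and such that $F(U_0)\simeq0$ and $F(M)\not\simeq0$. The front at $s=0$ is contained in $Z\times\{0\}$, and all other fronts are finite-dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $A\neq0$ in $\cD$. For $O\subset Q$ open, denote by $A_O$ the constant sheaf on $O$ extended by zero. Let $O_n=\{z;\ 0<z_i<1\text{ for }i\leq n\}$. There is a cofiber sequence
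\[
A_{O_n\cap\{z_{n+1}<1\}}\oplus A_{O_n\cap\{z_{n+1}>0\}}\to A_{O_n}\xrightarrow{\ \delta\ }A_{O_{n+1}}[1].
\]
The first arrow has a section on each stalk, so $\delta$ is zero on stalks. The first term has zero global sections by (3), so $\delta$ is an equivalence on global sections. By (1), the sheaf $\colim_nA_{O_n}[n]$ has zero stalks and has global sections $A_Q(Q)$. The latter object admits $A$ as a retract.

\smallskip\noindent
(ii) There is a non-zero sheaf $G$ on $Z$ with zero stalks. By (1), $G[K]\not\simeq0$ for some closed $K$. Replacing $Z$ with $K$, we may assume $G(Z)\not\simeq0$. Define
\[
q\colon Z\times[0,1]\to M,\qquad q(z,t)=\bigl((\max(0,1-nt)\,z_n)_{n\geq1},\ t\bigr),
\]
and set $F=q_*p^*G$. By \eqref{eq:htp}, $F(M)\simeq G(Z)\not\simeq0$, whereas $U_0=\emptyset$. The map $q$ sends $Z\times(1/n,1]$ into the finite-dimensional cube $C_n=\{z_i=0\text{ for }i\geq n\}\times[0,1]$. Moreover $Z_s=Q\times\{s\}$ for $0\leq s\leq1$, and $Z_s=\emptyset$ otherwise. This gives the assertion on the fronts.

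Let us show that $F$ is hypercomplete. By \eqref{eq:htp}, the morphism $p^*G\to\Gamma_{Z\times(0,1]}\,p^*G$ is an equivalence on the sets $V\times T$. They form a basis stable under finite intersections, so the morphism is an equivalence. Therefore
\[
F\simeq\lim_n q_*\Gamma_{Z\times(1/n,1]}\,p^*G .
\]
The $n$-th term is the direct image of a sheaf on $C_n$, hence is hypercomplete by (2). So is $F$.

Conditions (a) and (b) are clear. Condition (c) is clear for $t>s$, since then $Z_s\subset U_t$. It remains to treat $t=s\in[0,1]$. Let $x\in Z_s$ and write $q^{-1}(x)=K\times\{s\}$. As $q$ is a closed map, $F_x\to(\Gamma_{U_s}F)_x$ is the colimit of the maps
\[
(p^*G)(V\times T)\to(p^*G)\bigl(V\times(T\cap[0,s))\bigr),\qquad V\supset K,\ T\ni s.
\]
For $s>0$ these are equivalences by \eqref{eq:htp}. For $s=0$ the target is zero. So is $F_x\simeq G[K]$, because $K$ then has at most one point.
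\end{proof}

\begin{remark}
Let $\kk\neq0$ be a ring. Hypercomplete $\RD(\kk)$-valued sheaves are the objects of the unbounded derived category $\RD(\kk_M)$, see \cite[\S\,4.1]{RS18}. Thus Theorem~\ref{th:counter} contradicts both Theorem~2.3 and Theorem~4.1 of \cite{RS18}. The step which fails in their proof is the identification of the cohomology of a complex restricted to $Z_s$ with the colimit of its cohomology on the neighborhoods of $Z_s$. This is valid for complexes bounded from below. In our example all stalks of $F$ on $Z_0$ vanish, but $F[Z_0]\simeq G(Z)\not\simeq0$.
\end{remark}

\section{The constant functor criterion}\label{sec:crit}
It is convenient to use covariant functors $Y\colon\R\to\cD$. The functors on $\R^{\mathrm{op}}$ of \cite{RS18} are recovered by $X_s=Y_{-s}$. We set $Y_{t+}=\lim_{u>t}Y_u$.

\begin{definition}
A functor $Y\colon\R\to\cD$ is \emph{left continuous} if $\colim_{s<t}Y_s\isoto Y_t$ for all $t$. It is \emph{continuous} if moreover $Y_t\isoto Y_{t+}$ for all $t$. We say that $\cD$ \emph{satisfies the criterion} if all transition maps of every continuous functor are equivalences.
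\end{definition}

Every compactly generated $\infty$-category satisfies the criterion \cite[Cor.~3.2]{RS18}. The proof of that result does not involve the step discussed above.

\subsection{On dualizable categories}
A presentable stable $\infty$-category $\cD$ is \emph{dualizable} if and only if it is a full stable subcategory, closed under colimits, of a compactly generated stable $\infty$-category $\cT$, such that the right adjoint $\rho\colon\cT\to\cD$ of the inclusion preserves colimits. See \cite{Ef24}. In other words, $\cD$ is the kernel of a smashing localization of $\cT$. Limits in $\cD$ are obtained by applying $\rho$ to limits in $\cT$.

\begin{definition}
We say that $\cD$ is \emph{of countable type} if $\cT$ can be chosen so that the homotopy category of its compact objects has countably many isomorphism classes and countable groups of morphisms.
\end{definition}

Examples are the kernels of all smashing localizations of $\Sp$, or of $\RD(\kk)$ for a countable ring $\kk$. Another is $\Sh(X;\RD(\kk))$ for $X$ compact metrizable and $\kk$ countable: take for $\cT$ the sheaves on the spectrum of a countable lattice of open sets which is a basis of $X$.

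\begin{theorem}[Converse of the constant functor criterion]\label{th:converse}
A dualizable stable $\infty$-category of countable type satisfies the criterion if and only if it is compactly generated.
\end{theorem}

\subsection{Construction of a non-constant continuous functor}
This subsection is devoted to the proof of Theorem~\ref{th:converse}. Let $\cD\subset\cT$ be as above and let $\cA$ be the category of compact objects of $\cT$. We assume that $\cD$ is not compactly generated and construct a non-constant continuous functor $\R\to\cD$.

\begin{lemma}\label{le:reduce}
We may assume that $\cD\neq0$ and $\cA\cap\cD=0$.
\end{lemma}
\begin{proof}
Let $\cA_0=\cA\cap\cD$, let $\cT'$ be the right orthogonal of $\cA_0$ in $\cT$, and let $\cD'=\cD\cap\cT'$. Then $\cD'\neq0$, since $\cA_0$ does not generate $\cD$. As $\cD'$ is closed under limits and colimits in $\cD$, it suffices to construct the functor in $\cD'$. Also, $\cT'$ is closed under colimits in $\cT$ and $\rho(\cT')\subset\cD'$.

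We use the Neeman--Thomason theorem \cite[Ch.~4]{Ne01}. It says that $\cT'$ is compactly generated, that its compact objects form the idempotent completion of $\cA/\cA_0$, and that for such an object $k$, the object $k\oplus k[1]$ is the localization of some $a\in\cA$. In particular the countability hypothesis holds for $\cT'$. The fiber of $a\to k\oplus k[1]$ lies in the localizing subcategory generated by $\cA_0$, hence in $\cD$. So if $k\in\cD'$, then $a\in\cA_0$ and $k\simeq0$. We replace $(\cD,\cT)$ with $(\cD',\cT')$.
\end{proof}

For $X\in\cT$, let $H(X)$ be the functor $c\mapsto\pi_0\Map(c,X)$ on $\cA$. An \emph{element} of $H(X)$ is a homotopy class $x\colon c\to X$ with $c\in\cA$. The functor $H$ is homological, conservative, and commutes with filtered colimits. A morphism $f$ is \emph{phantom} if $H(f)=0$, and \emph{pure} if $H(f)$ is injective.

Let $J$ be the ideal of those morphisms of $\cA$ which factor through an object of $\cD$. It is stable under shifts. An element $x\colon c\to X$ is \emph{negligible} if $xj=0$ for all $j\colon c'\to c$ in $J$. A set of elements is negligible if all its members are.

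\begin{lemma}\label{le:J}
\begin{itemize}
\item[\rm(i)] If $X\in\cD$, every element of $H(X)$ has the form $yj$ with $y\in H(X)$ and $j\in J$. Every morphism in $J$ is a composite of two morphisms in $J$.
\item[\rm(ii)] For $X\in\cT$, the map $H(\rho X)\to H(X)$ has negligible kernel, and its image contains all elements $xj$ with $j\in J$.
\item[\rm(iii)] Let $f$ be a morphism of $\cD$. If $H(f)$ has negligible image, $f$ is phantom. If $H(f)$ has negligible kernel, $f$ is pure.
\item[\rm(iv)] If $j\colon c\to c$ belongs to $J$, then $1-j$ is invertible.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda=\cofib(\rho\to\mathrm{id})$. This exact functor has kernel $\cD$ and takes its values in the right orthogonal of $\cD$.

(i) Write $X$ as a filtered colimit of objects $c_i\in\cA$. Then $X\simeq\colim\rho c_i$, so any $c\to X$ factors as $c\to\rho c_i\to c_i\to X$. For the second assertion, apply this to the first arrow of a factorization $c\to X\to c'$ with $X\in\cD$.

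(ii) The kernel is the image of $H(\lambda X[-1])$, which is negligible by orthogonality. The morphism $xj$ factors through an object of $\cD$, hence through $\rho X$.

(iii) The first assertion follows from (i). The second follows from the first, applied to the morphism from $\fib(f)$ to the source of $f$.

(iv) Since $\lambda(j)=0$, the morphism $\lambda(1-j)$ is invertible. Hence $\cofib(1-j)$ belongs to $\cA\cap\cD=0$.
\end{proof}

By (i), an element $x$ is negligible as soon as $xj$ is negligible for all $j\in J$. We shall use this without further mention.

\begin{definition}
Let $Y\colon\R\to\cT$ be left continuous. An element of $H(Y_t)$ is \emph{ephemeral} if its image in $H(Y_u)$ is zero for all $u>t$. We say that $Y$ is \emph{separated at $t$} if all ephemeral elements of $H(Y_t)$ are negligible, and \emph{separated} if this holds for all $t$.
\end{definition}

If $Y$ is separated then so is $\rho Y$, by Lemma~\ref{le:J}\,(ii). We first construct many separated functors, and then show that each separated functor with values in $\cD$ embeds in a continuous one.

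\begin{lemma}[Interpolation]\label{le:interp}
Let $\sigma_0<\sigma_1<\cdots$ be real numbers with limit $t<\infty$, and let $a_{\sigma_0}\to a_{\sigma_1}\to\cdots$ be a sequence in $\cA$. This sequence extends to a functor $q\mapsto a_q\in\cA$ on a countable set $I\subset[\sigma_0,t)$, in such a way that the left continuous functor
\[
N_s=\colim_{q\in I,\ q<s}a_q\qquad(s\in\R)
\]
is separated.
\end{lemma}
\begin{proof}
We start from the index set $\{\sigma_n\}$ and add two points at a time, so that at each stage the index set has order type $\omega$. A \emph{task} is a triple $(q,x,j)$, where $q$ is an index already constructed, $x\colon c\to a_q$ is a non-zero element which vanishes in some later $a_{\sigma_n}$, and $j\colon c'\to c$ belongs to $J$.

To perform the task, take the consecutive indices $r<r'$, with $q\leq r$, such that the image $x_r$ of $x$ in $a_r$ is non-zero and its image in $a_{r'}$ is zero. Set
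\[
b=\cofib(x_rj\colon c'\to a_r).
\]
The morphism $a_r\to a_{r'}$ factors through $b$, and $xj$ vanishes in $b$. But $x$ does not vanish in $b$. Otherwise $x_r=x_rjg$ for some $g\colon c\to c'$, and $x_r=0$ by Lemma~\ref{le:J}\,(iv). We insert two indices $m<m'$ between $r$ and $r'$, with $a_m=a_{m'}=b$ and the identity between them.

Each index gives rise to countably many tasks. By a diagonal enumeration, all tasks can be performed in $\omega$ steps. Let $I$ be the resulting index set.

Consider a non-zero ephemeral element of $H(N_s)$, represented by $x\colon c\to a_q$ with $q<s$, and let $j\in J$ have target $c$. Then $(q,x,j)$ is a task. Let $m<m'$ be the indices inserted for it. The element $x$ is non-zero in $N_{m'}$, because it is non-zero in $a_{m'}$. As it vanishes in $N_u$ for all $u>s$, we have $s\geq m'>m$. Hence $xj$ vanishes in $N_s$.
\end{proof}

From now on, a \emph{family} is a left continuous functor $\R\to\cD$, and $Y_{t+}$ is computed in $\cD$. A morphism of families is pure, or phantom, if it is so at each $s\in\R$. An \emph{enlargement} is a pure morphism between separated families.

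\begin{lemma}\label{le:closure}
\begin{itemize}
\item[\rm(i)] A transfinite composition of enlargements is an enlargement.
\item[\rm(ii)] Let $N\to Y$ be a phantom morphism of families with cofiber $Y'$. Then $Y\to Y'$ is pure. If $N$ and $Y$ are separated at $s$, so is $Y'$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Purity is preserved because $H$ commutes with filtered colimits. An ephemeral element of the colimit comes from some stage, where it is ephemeral by purity, hence negligible.

(ii) We have exact sequences $0\to H(Y_u)\to H(Y'_u)\to H(N_u[1])\to0$. Let $x\in H(Y'_s)$ be ephemeral. Its image in $H(N_s[1])$ is ephemeral, hence negligible. So for $j\in J$ the element $xj$ lies in $H(Y_s)$. It is ephemeral there by purity, hence negligible.
\end{proof}

Two objects measure the failure of continuity of a family $Y$ at $t$:
\[
K_t(Y)=\ker\Bigl(H(Y_{t+})\to\prod_{u>t}H(Y_u)\Bigr),\qquad \Phi_t(Y)=\fib(Y_t\to Y_{t+}).
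\]
The limit $Y_{t+}$ can be computed along a sequence. Countable limits commute with $\omega_1$-filtered colimits in $\cT$, and $\rho$ preserves colimits. Therefore
\begin{equation}\label{eq:omega1}
Y\mapsto Y_{t+}\ \text{ and }\ Y\mapsto\Phi_t(Y)\ \text{ commute with $\omega_1$-filtered colimits.}
\end{equation}

\begin{lemma}[Completion on the right]\label{le:right}
Let $Y$ be a separated family and $t\in\R$. There is an enlargement $Y\to Y'$ such that $K_t(Y')$ is negligible.
\end{lemma}
\begin{proof}
Let $A=\bigoplus_z\rho c_z$, the sum being over all elements $z\colon c_z\to Y_{t+}$ of $K_t(Y)$. Let $N$ be the family which is constant equal to $A$ on $(t,\infty)$ and zero elsewhere. It is separated. The morphism $A\to Y_{t+}$ defines a morphism $N\to Y$, which is null at each $u\in\R$. By Lemma~\ref{le:closure}\,(ii), its cofiber $Y^1$ is an enlargement of $Y$. For $j\in J$, the element $zj$ factors through $\rho c_z$, so it vanishes in $Y^1_{t+}$.

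Iterate this construction $\omega_1$ times, taking colimits at limit ordinals, and set $Y'=Y^{\omega_1}$. By \eqref{eq:omega1}, an element of $K_t(Y')$ comes from some $z\in H(Y^\alpha_{t+})$ with $\alpha<\omega_1$. By purity $z\in K_t(Y^\alpha)$. Hence all the $zj$ vanish at stage $\alpha+1$.
\end{proof}

\begin{lemma}[Completion on the left]\label{le:left}
Let $Y$ be a separated family, $t\in\R$ and $z\in H(\Phi_t(Y))$. There is an enlargement $Y\to Y'$ such that the image of $z$ in $H(\Phi_t(Y'))$ is negligible.
\end{lemma}
\begin{proof}
(Step I) By Lemma~\ref{le:right} we may assume that $K_t(Y)$ is negligible. Define a family $E$ by
\[
E_s=\fib(Y_s\to Y_{t+})\ \text{ for }s\leq t,\qquad E_s=0\ \text{ for }s>t.
\]
More precisely, $E$ is the fiber of the morphism from $Y$ to the right Kan extension of $Y|_{(t,\infty)}$. We have a morphism $E\to Y$, and $E_t=\Phi_t(Y)$. The image of $H(E_t)$ in $H(Y_t)$ consists of ephemeral elements. By Lemma~\ref{le:J}\,(iii),
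\begin{equation}\label{eq:ph}
E_t\to Y_t\ \text{ is phantom.}
\end{equation}

\smallskip\noindent
(Step II) We construct a sequence $b_0\to b_1\to\cdots$ of objects of $\cA$ over $E_t$, starting with $z\colon b_0\to E_t$, such that
\[
B=\colim_nb_n\to E_t\ \text{ is pure.}
\]
Given $b_n$, take an element of some $H(b_m)$, $m\leq n$, which vanishes in $E_t$, and let $b_{n+1}$ be the cofiber of its image in $b_n$. The morphism $b_n\to E_t$ extends to $b_{n+1}$. Each $H(b_m)$ has countably many elements, so we can arrange that every such element is chosen at some stage. This gives the purity. By Lemma~\ref{le:J}\,(ii) and (iii), $\rho B\to E_t$ is pure as well.

\smallskip\noindent
(Step III) We have $E_t\simeq\colim_{s<t}E_s$ and $Y_t\simeq\colim_{s<t}Y_s$, and the $b_n$ are compact. By induction on $n$ we therefore find $s_0<s_1<\cdots$ with limit $t$, and a morphism of sequences $b_n\to E_{s_n}$ over $E_t$. By \eqref{eq:ph}, we can choose $s_n$ at each step so close to $t$ that $b_n\to E_{s_n}\to Y_{s_n}$ is null.

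Apply Lemma~\ref{le:interp} with $\sigma_n=s_{n+1}$ and $a_{\sigma_n}=b_n$. We get $(a_q)_{q\in I}$ and a separated functor $N$ with $N_t\simeq B$. For $q\in I$ let $n(q)$ be the least $n$ such that $q\leq\sigma_n$. Then $s_{n(q)}\leq q$, and we have morphisms of functors on $I$
\[
a_q\to b_{n(q)}\to E_{s_{n(q)}}\to E_q .
\]
Taking colimits gives $N_s\to E_s$, natural in $s\leq t$, and equal to $B\to E_t$ for $s=t$. Each $a_q\to Y_q$ is null, so each $N_s\to Y_s$ is phantom.

Let $N'$ be the family equal to $\rho N_s$ for $s\leq t$ and to $0$ for $s>t$. We have obtained a phantom morphism $N'\to E\to Y$. Let $Y'$ be its cofiber.

\smallskip\noindent
(Step IV) The family $N'$ is separated at all $s\neq t$. By Lemma~\ref{le:closure}\,(ii), $Y\to Y'$ is pure and $Y'$ is separated at all $s\neq t$. At the point $t$ we have
\[
Y'_{t+}\simeq Y_{t+},\qquad \Phi_t(Y')\simeq\cofib(\rho B\to E_t).
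\]
Since $\rho B\to E_t$ is pure, $H(E_t)\to H(\Phi_t(Y'))$ is surjective. By \eqref{eq:ph}, $\Phi_t(Y')\to Y'_t$ is then phantom, which means that $H(Y'_t)\to H(Y_{t+})$ is injective. This injection sends ephemeral elements into $K_t(Y)$, which is negligible. Hence $Y'$ is also separated at $t$.

Finally, $z$ comes from $H(B)$. For $j\in J$ the element $zj$ therefore comes from $H(\rho B)$, and vanishes in $\Phi_t(Y')$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:converse}]
Since $\cD\neq0$ and $\rho$ preserves colimits, there is $c\in\cA$ with $\rho c\not\simeq0$. Apply Lemma~\ref{le:interp} to the sequence $c\xrightarrow{\mathrm{id}}c\to0\to0\to\cdots$ and set $Y^0=\rho N$. This is a separated family. The object $\rho c$ is a retract of $Y^0_{\sigma_1}$, and $Y^0_{\sigma_1}\to Y^0_{\sigma_3}$ factors through $\rho a_{\sigma_2}=0$. So there is a non-zero element $v\in H(Y^0_{\sigma_1})$ which vanishes in $Y^0_{\sigma_3}$.

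We define enlargements $Y^\alpha$ for $\alpha\leq\omega_1$, taking colimits at limit ordinals. Given $Y^\alpha$, well-order the pairs $(t,z)$ with $t\in\R$ and $z\in H(\Phi_t(Y^\alpha))$, and apply Lemma~\ref{le:left} successively to the images of these elements. By Lemma~\ref{le:closure}\,(i) we obtain an enlargement $Y^\alpha\to Y^{\alpha+1}$ in which all of them are negligible.

Let $Y=Y^{\omega_1}$. By \eqref{eq:omega1}, $H(\Phi_t(Y))$ is negligible for every $t$. As $\Phi_t(Y)\in\cD$, it is zero by Lemma~\ref{le:J}\,(i). Thus $Y$ is continuous. The image of $v$ in $H(Y_{\sigma_1})$ is non-zero by purity, and it vanishes in $Y_{\sigma_3}$. So $Y$ is not constant.
\end{proof}

\begin{remark}
Theorem~\ref{th:converse} can be read as a form of the telescope conjecture: the kernel of a smashing localization of $\Sp$ is generated by finite spectra if and only if it satisfies the constant functor criterion.
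\end{remark}

\subsection{The criterion without compact generators}

\begin{proposition}\label{pr:suff}
Let $\cD$ be a presentable stable $\infty$-category. Assume that every non-zero full subcategory $\cD'\subset\cD$ closed under colimits and countable limits admits a non-zero functor to $\Sp$ which preserves colimits and countable limits. Then $\cD$ satisfies the criterion, and compact Hausdorff spaces of finite covering dimension have enough points over $\cD$.
\end{proposition}
\begin{proof}
Let $Y$ be continuous, and let $\cD'$ be the smallest such subcategory containing the cofibers of the transition maps of $Y$. Let $\varphi\colon\cD'\to\Sp$ preserve colimits and countable limits. For fixed $s$, the functor $t\mapsto\varphi(\cofib(Y_s\to Y_{\max(s,t)}))$ is continuous. It is therefore constant, hence zero. The kernel of $\varphi$ is closed under colimits and countable limits, so $\varphi=0$. By the hypothesis $\cD'=0$, and $Y$ is constant.

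Let $G$ be a sheaf with zero stalks on a compact Hausdorff space of finite covering dimension, and let $\cD'$ be generated in the same way by the objects $G[K]$. For $\varphi$ as above, $K\mapsto\varphi(G[K])$ satisfies \eqref{eq:K} and has zero stalks, so it is zero. Again $\cD'=0$, and $G\simeq0$.
\end{proof}

\begin{example}\label{ex:val}
This is an uncountable variant of the example of \cite{Ke94}. Order the group $\Lambda=\bigoplus_{\alpha<\omega_1}\mathbb{Z}e_\alpha$ lexicographically, with $e_\alpha\gg e_\beta>0$ for $\alpha<\beta$. Let $V$ be the corresponding valuation ring in the fraction field of $\mathbb{F}_2[\Lambda]$. It has cardinality $\aleph_1$. Its maximal ideal $\mathfrak m$ is idempotent and is an increasing union of principal ideals indexed by $\omega_1$. Set
\[
\cD=\{X\in\RD(V);\ \mathfrak m\otimes_VX\isoto X\}.
\]
This category is dualizable, with $\rho=\mathfrak m\otimes_V(\cdot)$, and it contains $\mathfrak m\neq0$. A compact object of $\cD$ is a perfect complex whose reduction modulo $\mathfrak m$ vanishes, so it is zero by Nakayama's lemma.

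The endofunctor $\mathfrak m\otimes_V(\cdot)$ of $\RD(V)$ is an $\omega_1$-filtered colimit of identity functors, so it preserves countable limits. Hence $\cD$ is closed under countable limits in $\RD(V)$. The forgetful functor $\cD\to\Sp$ is thus conservative and preserves colimits and countable limits, and Proposition~\ref{pr:suff} applies.

In particular, ``countable'' cannot be replaced with ``of cardinality at most $\aleph_1$'' in Theorem~\ref{th:converse}.
\end{example}

\section{Micro-support}\label{sec:micro}

\subsection{The non-characteristic deformation lemma with general coefficients}

\begin{theorem}[The non-characteristic deformation lemma]\label{th:main}
Let $\cD$ be a coefficient category, not necessarily stable, which satisfies the criterion. Let $M$ be a Hausdorff space, let $F\in\Sh(M;\cD)$, and let $\{U_s\}_{s\in\R}$ be non-characteristic for $F$. Assume that the fronts have enough points over $\cD$. Then for all $t\in\R$
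\[
F\Bigl(\bigcup_sU_s\Bigr)\isoto F(U_t).
\]
The two assumptions are satisfied when the fronts have finite covering dimension and $\cD$ is either compactly generated or as in Proposition~\ref{pr:suff}.
\end{theorem}

\begin{proof}
(i) By (a) and the sheaf property, $F(U_t)\isoto\lim_{s<t}F(U_s)$. Similarly $F(\bigcup_sU_s)\simeq\lim_sF(U_s)$. By the criterion, it is enough to prove that for each $s$
\begin{equation}\label{eq:goal}
\colim_{t>s}F(U_t)\isoto F(U_s).
\end{equation}

\noindent
(ii) Let $S=\supp F$, $Z=Z_s\cap S$ and $U'_t=U_t\cup(M\setminus S)$. By Mayer--Vietoris, $\Gamma_{U'_t}F\isoto\Gamma_{U_t}F$. For $t>s$ and $V$ an open neighborhood of $Z$, set $W(t,V)=U'_s\cup(U'_t\cap V)$. Then
\[
F(W(t,V))\simeq F(U_s)\times_{F(U_s\cap V)}F(U_t\cap V).
\]
Filtered colimits are left exact, so
\[
\colim_VF(W(t,V))\simeq F(U_s)\times_{(\Gamma_{U_s}F)[Z]}(\Gamma_{U_t}F)[Z].
\]
By (c), applied to the pairs $(s,s)$ and $(s,t)$, the morphism $\Gamma_{U_t}F\to\Gamma_{U_s}F$ is an equivalence on the stalks at all points of $Z$. Since $Z$ has enough points, Lemma~\ref{le:restr} gives
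\begin{equation}\label{eq:front}
(\Gamma_{U_t}F)[Z]\isoto(\Gamma_{U_s}F)[Z].
\end{equation}
Hence $\colim_VF(W(t,V))\isoto F(U_s)$ for each $t>s$, and therefore
\begin{equation}\label{eq:W}
\colim_{t,V}F(W(t,V))\isoto F(U_s).
\end{equation}

\noindent
(iii) By (b), the sets $\overline{U_{t'}\setminus U_s}\cap S$ are compact, and they decrease to $Z$ as $t'$ decreases to $s$. Given $(t,V)$, one of them with $s<t'\leq t$ is contained in $V$. Then
\[
U'_{t'}\subset W(t,V)\subset U'_t.
\]
So the systems $\{W(t,V)\}$ and $\{U'_t\}_{t>s}$ are both cofinal among the open sets which contain some $U'_t$ with $t>s$. Thus \eqref{eq:W} implies \eqref{eq:goal}.
\end{proof}

\begin{remark}
The assumption on the fronts is used only to obtain \eqref{eq:front}. Truncated sheaves are hypercomplete, so it may be dropped if $\cD$ is compactly generated and $\Map(P,F)$ is truncated for each compact $P$. This explains why no such assumption appears in \cite{KS90}.
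\end{remark}

\begin{theorem}\label{th:iff}
Let $\cD$ be a presentable stable $\infty$-category and let $M$ be a Hausdorff space containing a subspace homeomorphic to $[0,1]$. The deformation lemma holds for $(M,\cD)$ if and only if
\begin{itemize}
\item[\rm(i)] every compact subset of $M$ has enough points over $\cD$, and
\item[\rm(ii)] $\cD$ satisfies the criterion.
\end{itemize}
If $\cD$ is dualizable of countable type, {\rm(ii)} holds if and only if $\cD$ is compactly generated.
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem~\ref{th:main}, and the last assertion is Theorem~\ref{th:converse}. Assume that the lemma holds for $(M,\cD)$.

\smallskip\noindent
(i) Let $Z\subset M$ be compact, let $G$ be a sheaf on $Z$ with zero stalks, and let $F$ be its direct image on $M$. Set $U_s=M\setminus Z$ for $s\leq0$ and $U_s=M$ for $s>0$. Then $Z_0=Z$, the other $Z_s$ are empty, and the family is non-characteristic for $F$. Hence $G(Z)\simeq F(M\setminus Z)\simeq0$. The same applies to the restriction of $G$ to any closed subset of $Z$, so $G\simeq0$.

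\smallskip\noindent
(ii) Let $L\colon\mathrm{Fun}(\R^{\mathrm{op}},\cD)\to\Sh(\R;\cD)$ be the left adjoint of the functor sending $F$ to $t\mapsto F((-\infty,t))$. The unit gives natural morphisms
\[
\colim_{t>b}X_t\to(LX)\bigl[[a,b]\bigr]\qquad(a\leq b).
\]
We claim that they are equivalences. Both sides commute with colimits in $X$, so we may assume that $X_t$ is an object $A$ for $t\leq r$ and is $0$ for $t>r$. Then $LX=A_{(-\infty,r)}$. By fact (3) of \S\,\ref{sec:cube}, the morphism is the identity of $A$ if $b<r$, and both sides vanish otherwise.

Now let $X$ be continuous and let $F=LX$. We obtain
\begin{equation}\label{eq:LX}
F\bigl[[a,b]\bigr]\simeq X_b,\qquad F((a,b))\simeq\lim_{r<b}X_r\simeq X_b,
\end{equation}
the second formula being valid for $-\infty\leq a<b$. It follows that for all $x\in\R$
\begin{equation}\label{eq:both}
F_x\isoto(\Gamma_{(-\infty,x)}F)_x,\qquad F_x\isoto(\Gamma_{(x,\infty)}F)_x .
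\end{equation}
Fix $a<b$ and identify $[a,b]$ with an arc in $M$. Let $F'$ be the direct image on $M$ of $F|_{[a,b]}$. Choose an increasing homeomorphism $\theta\colon\R\to(a,b)$ and set $U_s=M\setminus[\theta(s),b]$. Then $Z_s=\{\theta(s)\}$, and the family is non-characteristic for $F'$ by \eqref{eq:both}. By \eqref{eq:LX}, $F'(U_s)\simeq X_{\theta(s)}$. Hence $X$ is constant on $(a,b)$. As $a$ and $b$ are arbitrary, $X$ is constant.
\end{proof}

\begin{corollary}
Let $M$ be a topological manifold of finite positive dimension and let $\cD$ be dualizable of countable type. The deformation lemma holds for $(M,\cD)$ if and only if $\cD$ is compactly generated.
\end{corollary}

\begin{remark}
Theorem~\ref{th:iff} concerns all sheaves on $M$. Theorem~\ref{th:counter} shows that restricting to hypercomplete sheaves does not enlarge the class of metrizable fronts which can be allowed in Theorem~\ref{th:main}. As for the coefficients, we have no intrinsic description of condition (ii) outside the dualizable categories of countable type. By Example~\ref{ex:val}, it is then strictly weaker than compact generation.
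\end{remark}

\subsection{Micro-support}
Let $M$ be a real manifold of class $C^1$ and let $\cD$ be a coefficient category. The definition of \cite[Def.~5.1.2]{KS90} and \cite[\S\,4.2]{RS18} can be phrased without stability.

\begin{definition}
For $F\in\Sh(M;\cD)$, the set $\musupp(F)$ is the complement of the largest open subset $\Omega\subset T^*M$ with the following property. For every $x\in M$ and every real $C^1$-function $\phi$ defined near $x$ with $d\phi(x)\in\Omega$, the morphism $F_x\to(\Gamma_{\{\phi<\phi(x)\}}F)_x$ is an equivalence.
\end{definition}

\begin{corollary}[The microlocal Morse lemma]
\begin{itemize}
\item[\rm(i)] Let $\cD$ be compactly generated, stable or not, or as in Proposition~\ref{pr:suff}. Let $F\in\Sh(M;\cD)$, let $\phi\colon M\to\R$ be of class $C^1$ and proper on $\supp F$, and let $a<b$. If $d\phi(x)\notin\musupp(F)$ whenever $a\leq\phi(x)<b$, then
\[
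F(\{\phi<b\})\isoto F(\{\phi<a\}).
\]
\item[\rm(ii)] Let $\cD$ be dualizable of countable type and not compactly generated. There is a sheaf $F\in\Sh(\R;\cD)$, with $\musupp(F)$ contained in the zero-section, such that $F((-\infty,b))\to F((-\infty,a))$ is not an equivalence for some $a<b$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Choose a continuous non-decreasing function $\theta$ on $\R$ with image $[a,b)$, and set $U_s=\{\phi<\theta(s)\}$. Conditions (a) and (b) hold, and $Z_s\subset\{\phi=\theta(s)\}$. Let $x\in Z_s$ and $t\geq s$. If $\theta(t)>\theta(s)$, then $x\in U_t$ and (c) is clear. If $\theta(t)=\theta(s)$, then (c) follows from the hypothesis on $d\phi(x)$. The fronts are finite-dimensional, so Theorem~\ref{th:main} applies.

\smallskip\noindent
(ii) Take $F=LX$, where $X$ is a non-constant continuous functor given by Theorem~\ref{th:converse}, and use \eqref{eq:LX} and \eqref{eq:both}.
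\end{proof}

Thus, among dualizable categories of countable type, the stalkwise definition of the micro-support yields the Morse lemma exactly for the compactly generated ones. For all the others a definition such as that of \cite{Zh25} is needed.

\end{document}
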